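# Decomposition numbers and Morita type of the Kadar–Yu algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kadar–Yu algebras $J_{l,n}(\delta)$ interpolate between the Temperley–Lieb and Brauer algebras. We determine their complex decomposition matrices in closed form, for all $l$ and $n$ and every $\delta\neq0$ for which the single Brauer algebra $B_{l+2}(\delta)$ is semisimple. For each $l$ this omits only finitely many integers. The decomposition numbers are entries of Chebyshev polynomials in the adjacency matrix of the branching graph, and they can grow exponentially. Away from roots of unity we also give the quiver and relations. Finally, we compute all Gram determinants, proving the arm conjecture of Morris and Martin, and decide semisimplicity for every $\delta$.

## 1. Introduction

Fix $l\ge-1$ and put $r=l+2$. The Kadar–Yu algebra $J_n=J_{l,n}(\delta)$ is the subalgebra of the complex Brauer algebra $B_n(\delta)$ spanned by the diagrams of left-height at most $l$ [KMY]. It is generated by the Temperley–Lieb generators and the permutations of the first $r$ strands [AP]. It is the Temperley–Lieb algebra when $l=-1$ and the Brauer algebra when $n\le r$. At these two ends the decomposition numbers are known, and they are all $0$ or $1$ [M1, M2, CD]. Finding them in between is the main aim stated by Morris and Martin [MM].

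### Previous results

- Kádár, Martin and Yu [KMY] constructed the standard modules and proved their branching rule, generic semisimplicity, and quasi-heredity for $\delta\ne0$.
- Alraddadi and Parker [AP] proved semisimplicity for $\delta\notin\mathbb R$.
- Morris and Martin [MM] factored the Gram determinants of the one-cup standard modules using Chebyshev sequences, whose initial terms they computed case by case. They constructed homomorphisms into those modules, worked out low ranks for $l=0$, and conjectured a recursion for the other determinants on the arms defined below.
- Goodman and Wenzl [GW] gave a general semisimplicity criterion, in terms of Markov trace weights, for towers with a Jones basic construction and invertible loop parameter.

I know of no earlier general formula for the decomposition numbers of a non-semisimple tower with $l\geq 0$.

### The graph and its weights

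The *Rollet graph* $\Gamma$ has vertices $x=(p,\lambda)$, where $p\ge0$ and $\lambda\vdash\min(p,r)$. The *level* of $x$ is $|x|=p$, and we abbreviate $(|\lambda|,\lambda)$ to $\lambda$. There is an edge $x\nearrow y$ when $|y|=|x|+1$ and the partition of $y$ contains that of $x$. Write $x\sim y$ for adjacency and $A$ for the adjacency matrix.

Thus $\Gamma$ is Young's lattice up to level $r$, with an infinite *arm* $\{(p,\lambda):p\ge r\}$ for each $\lambda\vdash r$. On an arm write $(p,\lambda)+j=(p+j,\lambda)$.

The standard modules $\Delta_x(n)$ of $J_n$ are indexed by $\Lambda_n=\{x:|x|\le n,\ |x|\equiv n \bmod 2\}$. For $\delta\neq0$ their heads $L_x(n)$ are the simple modules, and
$$D_{xy}=[\Delta_y(n):L_x(n)]$$
does not depend on $n$, provided $x,y\in\Lambda_n$.

Define polynomials $d_x\in\mathbb Q[\alpha]$ of degree $|x|$ as follows. For $|\lambda|\le r$ take the El Samra–King polynomial [EK], with $h_{ij}$ the hook length:
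$$d_\lambda=\prod_{(i,j)\in\lambda}\frac{\alpha+b_{ij}}{h_{ij}},\qquad b_{ij}=\begin{cases}\lambda_i+\lambda_j-i-j&i\le j,\\ i+j-2-\lambda'_i-\lambda'_j&i>j.\end{cases}\tag{1}$$
Continue along the arms by
$$\alpha\, d_x=\sum_{y\sim x}d_y\qquad(|x|\ge r).\tag{2}$$

Call $x$ a *wall* if $d_x(\delta)=0$. Call $\delta$ *exceptional* if $\delta=0$ or there is a wall of level less than $r$. By Theorem C below, a nonzero $\delta$ is exceptional exactly when $B_r(\delta)$ is not semisimple. Such $\delta$ are integers in $[-2l,l]$ by [R]. For $l\le 0$ only $\delta=0$ is exceptional.

For non-exceptional $\delta$, all walls lie on arms. The lowest wall on an arm is called a *first wall*. Let $\Gamma_0$ be the connected graph obtained by deleting $w+j$ for all first walls $w$ and all $j\ge0$.

Define Chebyshev polynomials by $T_0=1$ and
$$T_j(z+z^{-1})=z^j+z^{-j}\quad(j\ge1),\qquad U_j(z+z^{-1})=\frac{z^{j+1}-z^{-j-1}}{z-z^{-1}}.$$
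Let $e\geq1$ be least with $U_{e-1}(\delta)=0$, and put $e=\infty$ if there is no such integer. So $e<\infty$ exactly when $\delta=q+q^{-1}$ for a root of unity $q\ne\pm1$. If $\delta\ne0$ then $e\ge3$.

### Results

**Theorem A (decomposition numbers).** *Let $\delta$ be non-exceptional. If $x\in\Gamma_0$, then $D_{xx}=1$ and $D_{xy}=0$ for $y\ne x$. If $w$ is a first wall and $j\ge0$, then*
$$D_{w+j,\,y}=\Phi_j(A)_{wy}.$$
*Here $\Phi_j=T_j$ if $e=\infty$. If $e<\infty$ and $j=ae+b$ with $0\le b<e$, then*
$$\Phi_j=\begin{cases}U_a(T_e)\,T_b&\text{if } l=-1\text{ or }(l,\delta)=(0,1),\\ T_{ae}\,T_b&\text{otherwise.}\end{cases}$$

This determines the Cartan matrix $DD^{\mathsf T}$, the blocks, and the dimensions of the simple modules.

**Theorem B (Morita type).** *Let $\delta$ be non-exceptional with $e=\infty$. Then $m=1-D^{-1}$ has non-negative entries, and the following hold for every $n$ and all $x,y\in\Lambda_n$.*

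1. $\dim\operatorname{Hom}(\Delta_x(n),\Delta_y(n))=D_{xy}$.
2. $\operatorname{rad}\Delta_y(n)\cong\bigoplus_{x\in\Lambda_n}\Delta_x(n)^{\oplus m_{xy}}$.
3. *Let $Q$ be the quiver on $\Lambda_n$ with $m_{xy}$ arrows $x\to y$, and adjoin a reverse arrow $a^*$ for each arrow $a$. Then $J_n$ is Morita equivalent to the resulting path algebra modulo the relations $a\circ b^*=0$, for all arrows $a,b$ of $Q$ with a common source.*

The algebra in (3) is Xi's dual extension of $\mathbb CQ$ [X]. In particular, it is Koszul and has global dimension at most two.

Let $g_x(n)\in\mathbb C[\alpha]$ be the Gram determinant of $\Delta_x(n)$, taken to be $1$ for a zero module. Write $\doteq$ for equality up to a nonzero constant.

**Theorem C (determinants and semisimplicity).** *For all $x$ and $n$,*
$$g_x(n+1)\doteq\prod_{y\sim x}g_y(n)\prod_{x\nearrow y}\Big(\frac{d_y}{d_x}\Big)^{\dim\Delta_y(n)}.\tag{3}$$
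*For $\delta\ne0$, the algebra $J_n$ is semisimple if and only if there is no wall of level less than $n$. For $\delta=0$ and $n\geq1$, it is semisimple if and only if $n$ is odd and either $l\in\{-1,0,2\}$ or $n\le\min(5,l+3)$.*

Theorems A and B are the main new results. The criterion for $\delta\ne0$ in Theorem C has the form of the general criterion in [GW], and the Brauer determinants were computed in [RS2]. **The decomposition numbers at the finitely many exceptional values are not determined here.**

The proofs combine Wenzl's trace method [W1] with translation arguments in the style of Jantzen.

## 2. Standard modules and restriction

We work over $\mathbb C[\alpha]$, over $K=\mathbb C(\alpha)$, over the local ring $R=\mathbb C[\alpha]_{(t)}$ with $t=\alpha-\delta$, or over $\mathbb C=R/tR$. Let $J(p,n)$ be the span of the diagrams of height at most $l$ from $p$ bottom points to $n$ top points. Closed loops have value $\alpha$.

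We use the following facts from [KMY]; see also [AP] and [MM, §2].

**(F1)** These spaces form a subcategory $J$ of the Brauer category. It contains the planar diagrams and is closed under the flip $u\mapsto u^*$ and under $u\mapsto u\otimes1$. Also $J_n=B_n$ for $n\le r$.

**(F2)** Put $G_p=\mathfrak S_{\min(p,r)}$. Every diagram of $J$ with $p$ propagating lines is uniquely $ugv^*$, where $g\in G_p$ and $u,v$ are *half diagrams*: diagrams of $J$ with $p$ bottom points, all on mutually non-crossing propagating lines.

By a *module* we mean a linear functor $M$ on $J$, so that $M(n)$ is a $J_n$-module. For $x=(p,\lambda)$ let $S^x$ be the Specht module of $G_p$, with an invariant bilinear form that is positive definite on its real form. Set
$$\Delta_x(n)=\big(J(p,n)/\text{diagrams with fewer than }p\text{ propagating lines}\big)\otimes_{G_p}S^x.$$
Write $[u,s]$ for its pure tensors. It has the contravariant form $\langle[u,s],[v,s']\rangle=(s,u^*v\,s')$, where non-permutation diagrams act as zero on $S^x$. Over $\mathbb C$, let $L_x$ be the quotient of $\Delta_x$ by the radical of this form.

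**(F3)** The algebra $J_n$ is cellular with cell modules $\Delta_x(n)$. It is split semisimple over $K$. Over $\mathbb C$ with $\delta\ne0$ it is quasi-hereditary, and the composition factors of $\operatorname{rad}\Delta_x(n)$ have level greater than $|x|$.

Suppose for this paragraph that we work over $\mathbb C$ with $\delta\ne0$. The object $n$ is a retract of $n+2$, so $[M:L_x]=[M(n):L_x(n)]$ is independent of $n$ when $x\in\Lambda_n$. We write $[M]=\sum_x[M:L_x][L_x]$. The projective cover $P_x$ of $L_x$ is a summand of $J(|x|,-)$, and $\dim\operatorname{Hom}(P_x,M)=[M:L_x]$. Every proper submodule of $\Delta_x$ lies in the radical and vanishes at $|x|$. The flip gives a duality $M\mapsto M^\vee$ fixing each $L_x$, so BGG reciprocity holds.

*Bending* the last top point down, $u\mapsto(1_n\otimes\cap)(u\otimes1)$, is a bijection from the diagrams of $J(p,n+1)$ to those of $J(p+1,n)$. In particular, $J(p,n)$ contains all Brauer diagrams when $p+n\le2r$.

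Define the exact functor $E$ by $EM(n)=M(n+1)$. The maps $\eta=M(1\otimes\cup):M\to E^2M$ and $\varepsilon=M(1\otimes\cap):E^2M\to M$ make $E$ self-adjoint. The *mate* of $f:M\to EN$ is
$$f^\dagger=\varepsilon\circ Ef:EM\to N.$$
For submodules $M'\subset M$ and $N'\subset N$, we have $f(M')\subset EN'$ if and only if $f^\dagger(EM')\subset N'$. Bending gives $EJ(p,-)\cong J(p+1,-)$, so $E$ preserves finitely generated projectives.

For each edge $x\nearrow y$ fix a real isometric equivariant embedding $S^x\subset S^y$. Put
$$\iota_{xy}:\Delta_x\to E\Delta_y,\quad[u,s]\mapsto[u\otimes1,s],\qquad\qquad\pi_{xy}=\iota_{xy}^\dagger:E\Delta_x\to\Delta_y.$$
We need the branching rule of [KMY] in the following form.

**Lemma 1.** *Over each ground ring the sequence*
$$0\to\bigoplus_{y\nearrow x}\Delta_y\xrightarrow{\ \iota\ }E\Delta_x\xrightarrow{\ \pi\ }\bigoplus_{x\nearrow y}\Delta_y\to0$$
*is exact, and $\iota$ is an isometry.*

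*Proof.* Let $p=|x|$. The half diagrams whose last top point is propagating are those of the form $u\otimes1$, and $S^x$ restricts to the orthogonal sum of the $S^y$ with $y\nearrow x$. So $\iota$ is an isometric embedding onto the part spanned by these half diagrams. The map $\pi$ is given by bending and kills this part.

Bending matches the remaining diagrams having $p$ propagating lines with the diagrams of $J(p+1,n)$ having $p+1$ propagating lines. Since $\operatorname{Ind}_{G_p}^{G_{p+1}}S^x=\bigoplus_{x\nearrow y}S^y$, the map $\pi$ induces an isomorphism on the quotient. ∎

## 3. Weights and splitting

Over $K$ we have $E\Delta_x\cong\bigoplus_{y\sim x}\Delta_y$, and the summands are mutually orthogonal. For $x\nearrow y$ let $\sigma_{xy}:\Delta_y\to E\Delta_x$ be the unique map with $\pi_{xy}\sigma_{xy}=1$.

**Lemma 2.** *We have $\langle\sigma_{xy}a,\sigma_{xy}b\rangle=\dfrac{d_y}{d_x}\langle a,b\rangle$ and $\sigma_{xy}^\dagger\iota_{xy}=\dfrac{d_y}{d_x}$.*

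*Proof.* Let $p=|x|$ and fix a real unit vector $s\in S^x$. The ideal of $J_p$ spanned by the non-permutation diagrams has a complementary ideal isomorphic to $KG_p$. Let $f_x$ be the minimal idempotent in this complement that acts on $S^x$ as orthogonal projection onto $s$. Define $f_y$ in the same way from $s\in S^y$. Both are self-adjoint, $\Delta_x\cong J(p,-)f_x$, and $f_y=(f_x\otimes1)f_y(f_x\otimes1)$.

Let $\operatorname{tr}$ be the trace that closes up a diagram. For $p\le r$, Wenzl [W1] shows that $\operatorname{tr}f_x$ is the polynomial (1). By Lemma 1, $f_x\otimes1$ is a sum of orthogonal idempotents equivalent to the $f_z$ with $z\sim x$. So the traces satisfy (2), and $\operatorname{tr}f_x=d_x$ for all $x$.

Closing only the last strand of $f_y$ gives an element of $f_xJ_pf_x=Kf_x$. Taking traces identifies it as $(d_y/d_x)f_x$. Thus $v=(f_y\otimes1)(1_p\otimes\cup)$ satisfies
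$$v^*v=(1_p\otimes\cap)\,v=(d_y/d_x)f_x.$$
The vector $[v,s]\in E\Delta_x(p+1)$ is fixed by $f_y$, and $\pi_{xy}[v,s]=[f_y,s]=[1,s]$. Hence $[v,s]=\sigma_{xy}[1,s]$. The displayed equation gives both assertions on the vector $[1,s]$, and Schur's lemma gives them in general. ∎

**Lemma 3.** *The maps $\tau_{xy}=d_x\sigma_{xy}$ are defined over $\mathbb C[\alpha]$. They satisfy $\pi_{xy}\tau_{xy}=d_x$, $\ \tau_{xy}^\dagger\iota_{xy}=d_y$, and*
$$d_x\cdot1_{E\Delta_x}=\sum_{y\nearrow x}\iota_{yx}\tau_{yx}^\dagger+\sum_{x\nearrow y}\tau_{xy}\pi_{xy}.\tag{4}$$
*If $x$ is not a wall, then over $R$ and over $\mathbb C$ the module $E\Delta_x$ is the orthogonal sum of the $\Delta_y$ with $y\sim x$. The form on $\Delta_y$ is scaled by $1$ if $y\nearrow x$, and by $d_y/d_x$ if $x\nearrow y$.*

*Proof.* The identities hold over $K$ by Lemma 2. By induction on $|x|$, the first sum in (4) is defined over $\mathbb C[\alpha]$. Hence so is the second. Since $\pi$ is surjective over $\mathbb C[\alpha]$, so is each $\tau_{xy}$. If $x$ is not a wall, we may divide by $d_x$ in $R$. ∎

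**Lemma 4.** *If $x\nearrow y$, all poles of $d_x/d_y$ are real and simple, with positive residues.*

*Proof.* Let $p=|x|$. Give $\Delta_x(p+2)$ the basis formed from the half diagrams and a real orthonormal basis of $S^x$. Two distinct one-cup half diagrams form no loop, so the Gram matrix is $\alpha+H$ with $H$ real symmetric.

The functional $a\mapsto\langle\pi_{xy}a,[1,s]\rangle$ has a constant real coordinate vector $\xi$. By Lemma 2 it is represented by $(d_x/d_y)\sigma_{xy}[1,s]$. Evaluating it on this vector gives $d_x/d_y=\xi^{\mathsf T}(\alpha+H)^{-1}\xi$. Now diagonalise $H$. ∎

For $\lambda\vdash r$ put $d_\lambda^-=\sum_{\nu\nearrow\lambda}d_\nu$. By (2), the *arm sequence* $d_\lambda^-,d_\lambda,d_{\lambda+1},\dots$ satisfies the Chebyshev recursion.

**Lemma 5.** *Let $\delta$ be non-exceptional. No two walls are adjacent, and $d_u$ has a simple zero at $\delta$ for each wall $u$. The walls on the arm of a first wall $w$ are $w,w+e,w+2e,\dots$, or just $w$ if $e=\infty$. If $x\in\Gamma_0$ or $x$ is a first wall, then $\Delta_x$ is projective over $R$ and over $\mathbb C$.*

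*Proof.* If two consecutive terms of an arm sequence vanish at $\delta$, then all do. But if $d_\lambda(\delta)=0$, each $d_\nu/d_\lambda$ with $\nu\nearrow\lambda$ has a pole at $\delta$. By Lemma 4 the zero of $d_\lambda$ is simple and the residues cannot cancel, so $d_\lambda^-(\delta)\ne0$. Hence walls are not adjacent, and Lemma 4 shows that their zeros are simple.

The recursion gives $d_{w+j}(\delta)=U_{j-1}(\delta)\,d_{w+1}(\delta)$, which locates the walls. Finally, $\Delta_\emptyset=J(0,-)$ is projective, and the last assertion follows from Lemma 3 by induction on $|x|$. ∎

## 4. Proof of Theorem C

By Lemma 1, $\Delta_x(n+1)$ has a $\mathbb C[\alpha]$-basis consisting of the images of bases under $\iota$ and lifts of bases through $\pi$. Replacing the lifts by images under the $\sigma_{xy}$ is a unitriangular change of basis over $K$. Lemma 2 now gives (3).

A cellular algebra is semisimple exactly when all its Gram determinants are nonzero [GL]. For $n\ge1$ the object $n$ is a retract of $n+2$, whatever $\delta$ is. So if $g_x(n)$ vanishes at $\delta$, then $g_x(n+2)$ does too.

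**The case $\delta\ne0$.** If no wall has level less than $n$, then (3) shows that $J_n$ is semisimple. Conversely, let $w$ be a wall of least level $p$. Then $p\ge2$, so we can choose $z\nearrow x\nearrow w$. By (3), $g_x(p+1)$ vanishes at $\delta$, and then so does $g_z(p+2)$. Hence $J_n$ is not semisimple for any $n>p$.

**The case $\delta=0$.** Since $g_\emptyset(2)=\alpha$, only odd $n$ need be considered. For $n\le r+1$ the Gram matrices with $|x|<n$ are those of $B_n$, and $B_n(0)$ is semisimple exactly for $n\in\{1,3,5\}$ [RS1]. This settles $r\ge6$. It remains to show that $J_{r+2}$ is not semisimple for $r=3,5$, and that $J_n$ is semisimple for all odd $n$ when $r=1,2,4$.

Let $r\le5$ and $Z=\{y:d_y(0)\ne0\}$. By (1), among the partitions of size at most $5$ only $\emptyset$, $(2)$ and $(3,1)$ have $d_\lambda(0)\neq0$. The others have a simple zero at $0$. On an arm there are two possibilities.

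- One of $d_\lambda^-,d_\lambda$ is nonzero at $0$. Then the even-level terms are nonzero at $0$, and the odd-level terms have a zero there, which is simple by Lemma 4.
- Both vanish at $0$. Then both zeros are simple: the only sums to check are $d^-_\lambda$ for $\lambda=(2,1^2),(2^2,1),(2,1^3)$, whose derivatives at $0$ are $-1,\frac14,\frac12$. By the recursion, every term has a simple zero.

Let $n$ be odd, suppose $J_{n-2}$ is semisimple, and put $N_z=\dim\Delta_z(n-2)$. Applying (3) twice gives
$$\operatorname{ord}_0g_x(n)=\sum_{y\in Z,\ y\nearrow x}\ \sum_{y\nearrow z}N_z\ -\sum_{y\in Z,\ x\nearrow y}\ \sum_{z\nearrow y}N_z.$$

For $r=1,2,4$, the set $Z$ has one vertex on each even level, and the upper neighbours of each are exactly the lower neighbours of the next. So the order is $0$, and induction applies.

For $r=3$, $n=5$ and $x=(3)$, the order is $N_{(2,1)}>0$. For $r=5$, $n=7$ and $x=(4,1)$, it is $N_{(3,2)}+N_{(3,1,1)}>0$. ∎

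For $p\ge r$, Morris and Martin write $g_{(p,\lambda)}(p+2)\doteq C^{(\lambda)}\big(P^{(\lambda)}_{p+2}\big)^f$. Here $f=\dim S^\lambda$, and $P^{(\lambda)}$ is a monic Chebyshev sequence with no common factor.

**Corollary 6.** *For $p\geq r$ we have $P^{(\lambda)}_{p+1}\doteq d_{(p,\lambda)}/\gcd(d_\lambda,d^-_\lambda)$, and this polynomial is square-free. The roots of $C^{(\lambda)}$ are integers. For $x=(p,\lambda)$,*
$$g_x(n)\Big/\prod_{y\sim x}g_y(n-1)\ \doteq\ \big(P^{(\lambda)}_{p+2}/P^{(\lambda)}_{p+1}\big)^{\dim\Delta_{x+1}(n-1)}.$$

The last formula is the arm conjecture of [MM, §5.1], with subscripts as in the tables of that paper. Integrality of the roots and square-freeness are conjectured in [MM, §3.3 and §4.2].

*Proof.* Telescoping (3) gives $g_x(p+2)\doteq G\cdot(d_{x+1}/d_\lambda)^f$, where $G=\prod_{\nu\nearrow\lambda}g_\nu(r+1)$. This identifies $P^{(\lambda)}$ and shows that $C^{(\lambda)}$ divides $G$. By (3) and (1), the roots of $G$ are integers. The polynomial $P^{(\lambda)}_{p+1}$ is the reduced denominator of $\sum_{y\nearrow x}d_y/d_x$, so it is square-free by Lemma 4. The last formula is (3). ∎

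## 5. Restricting simple modules

From now on $\delta$ is non-exceptional, and the ground ring is $\mathbb C$ unless stated otherwise.

**Proposition 7.**

(a) *If $x$ is not a wall, then $EL_x$ is the direct sum of the $L_y$ with $y\sim x$, omitting the walls $y$ with $x\nearrow y$.*

(b) *If $u$ is a wall, then*
$$[EL_u]=\sum_{y\nearrow u}[L_y]+2[L_{u+1}]+c_u[L_{u+2e-1}].$$
*The last term is absent if $e=\infty$. If $e<\infty$, then $c_u=1$ when $u$ is not a first wall, or $l=-1$, or $(l,\delta)=(0,1)$. Otherwise $c_u=2$.*

Part (a) follows from Lemma 3, since $EL_x$ is the quotient of $E\Delta_x$ by the radical of its form. It implies that $E$ preserves direct sums of the $L_y$ with $y\in\Gamma_0$, acting on their classes by the adjacency matrix of $\Gamma_0$. The rest of this section proves (b).

### 5.1. A family of quotients

Fix a wall $u$. Abbreviate $\Delta_{u+j}$ and $L_{u+j}$ to $\Delta_j$ and $L_j$. Put $\Delta_-=\bigoplus_{y\nearrow u}\Delta_y$ and $L_-=\bigoplus_{y\nearrow u}L_y$. Define
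$$N_0=\operatorname{rad}\Delta_0,\qquad N_{j+1}=\pi(EN_j)\subset\Delta_{j+1},\qquad M_j=\Delta_j/N_j.$$
Taking mates gives $\iota(N_{j-1})\subset EN_j$. So Lemma 1 yields exact sequences
$$\Delta_-\to EL_0\to M_1\to0,\qquad\qquad M_{j-1}\to EM_j\to M_{j+1}\to0\quad(j\ge1).\tag{5}$$

Let $I$ be the image of $\Delta_-$ in $EL_0$, and put $I_0=I\cap I^\perp$. The form on $EL_0$ is nondegenerate, so $I^\perp\cong M_1^\vee$. Since $\iota$ is an isometry, $I/I_0\cong L_-$. By (a),
$$\operatorname{Hom}(L_-,EL_0)=\operatorname{Hom}(EL_-,L_0)=0,$$
so $I_0\ne0$. Therefore
$$[EL_0]=[L_-]+[M_1]+[I_0],\qquad 0\ne I_0\subset M_1^\vee.\tag{6}$$
In particular $M_1\ne0$, and $I_0$ contains the simple socle $L_1$ of $M_1^\vee$.

Write $X\le Y$ if $X(n)$ embeds in $Y(n)$ as an $\mathfrak S_r$-module for every $n\ge r$.

**Lemma 8.** *Let $X_j,Y_j$ be modules indexed by an interval $[0,N]$ or $[0,\infty)$ of integers. Suppose $X_j\le Y_j$ at the endpoints. Suppose that for all other $j$,*
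$$X_j(r)=0,\qquad EX_j\le X_{j-1}\oplus X_{j+1},\qquad Y_{j-1}\oplus Y_{j+1}\le EY_j.$$
*Then $X_j\le Y_j$ for all $j$.*

*Proof.* Use induction on $n$, together with $X_j(n+1)=EX_j(n)$. ∎

If $e=\infty$, apply the lemma with $X_j=M_j$ and $Y_j=L_j$, using (5) and (a). It gives $M_1=L_1$, and (6) proves (b) in this case.

For the rest of the section assume $e<\infty$.

### 5.2. Passing from one wall to the next

We must show that $M_e\ne0$. For $\phi\in\operatorname{End}(EM)$ put $\operatorname{ptr}\phi=\varepsilon\circ E\phi\circ\eta\in\operatorname{End}(M)$. Let $\operatorname{Tr}=\operatorname{ptr}^e:\operatorname{End}(E^eL_u)\to\mathbb C$. Write $\iota^e$ and $\pi^e$ for the $e$-fold composites along an arm. They are mates for the self-adjoint functor $E^e$.

The next construction uses Wenzl's recursion [W2]. It is analogous to the extremal weight projectors of [QW].

**Lemma 9.** *There are an orthogonal summand $X$ of $E^eL_u$ and a submodule $X'\subset X\cap E^{e-1}I$ with these properties.*

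1. *$[X]=T_e(E)[L_u]$, and the projection onto $X$ has $\operatorname{Tr}$ equal to $T_e(\delta)=\pm2$.*
2. *$X/X'$ is a quotient of $\Delta_{u+e}$.*
3. *If $u$ is not a first wall, $X'$ is the image of $\iota^e:\Delta_{u-e}\to E^eL_u$.*

*Proof.* Put $d_j=d_{u+j}$ for $j\ge0$, and extend to negative $j$ by the Chebyshev recursion. Then $d_j+d_{-j}=T_j(\alpha)d_0$ for $j\geq1$. So $d_{-j}\equiv-d_j$ modulo $d_0$, and both are units of $R$ for $1\le j<e$.

Work first over $K$. Regard endomorphisms of $E^j\Delta_u$ as endomorphisms of $E^{j+1}\Delta_u$ by applying $E$. Put $a_j^\pm=d_{\pm(j-1)}/d_{\pm j}$, and define
$$\theta_0^\pm=1,\qquad\theta_1^+=\sigma\pi,\qquad\theta_1^-=1-\sigma\pi,\qquad\theta_{j+1}^\pm=\theta_j^\pm-a_j^\pm\,\theta_j^\pm\eta\varepsilon\theta_j^\pm\quad(1\le j<e).$$
Lemma 2 gives $\operatorname{ptr}\theta_1^\pm=d_{\pm1}/d_0$. We also have $\operatorname{ptr}1=\alpha$ and $\operatorname{ptr}(\eta\varepsilon)=1$. By induction, the $\theta_j^\pm$ are self-adjoint idempotents with
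$$\operatorname{ptr}\theta_j^\pm=\frac{d_{\pm j}}{d_{\pm(j-1)}}\,\theta_{j-1}^\pm,\qquad E(\operatorname{im}\theta_j^\pm)\cong\operatorname{im}\theta_{j+1}^\pm\oplus\operatorname{im}\theta_{j-1}^\pm.$$
Hence $\operatorname{im}\theta_e^+\cong\Delta_{u+e}$ and $\operatorname{im}\theta_e^-\subset E^{e-1}\iota\Delta_-$. If $u$ is not a first wall, then $\operatorname{im}\theta_e^-\cong\Delta_{u-e}$.

We claim that $\theta_j=\theta_j^++\theta_j^-$ is defined over $R$ for $1\le j\le e$. First, $\theta_1=1$. Next, $\zeta=d_0\theta_1^+=\tau\pi$ is defined over $R$. The idempotent $1-\theta_2$ is the orthogonal projection onto the image of $\phi=(\eta,\zeta\eta):\Delta_u^{\oplus2}\to E^2\Delta_u$, and
$$\phi^*\phi=\begin{pmatrix}\alpha&d_1\\ d_1&d_0d_1\end{pmatrix}$$
is invertible over $R$. So $1-\theta_2=\phi(\phi^*\phi)^{-1}\phi^*$ is defined over $R$.

For $2\le j<e$ we have $a_j^+\equiv a_j^-$ modulo $d_0$. Thus $a_j=a_j^+\theta_1^++a_j^-\theta_1^-$ lies in $R+R\zeta$. Moreover
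$$\theta_j-\theta_{j+1}=(\theta_j\eta a_j)(\varepsilon\theta_j),\qquad(\varepsilon\theta_j)(\theta_j\eta a_j)=\theta_{j-1}.$$
This proves the claim.

All the maps just used have adjoints defined over $R$. Modulo $t$ they therefore preserve the radicals of the forms, and descend to the modules $E^jL_u$. The summands $X_j=\theta_jE^jL_u$ satisfy $EX_1\cong X_2\oplus L_u^{\oplus2}$, and $EX_j\cong X_{j+1}\oplus X_{j-1}$ for $2\le j<e$. Also $\operatorname{ptr}^e\theta_e=(d_e+d_{-e})/d_0=T_e(\alpha)$. This gives (1) with $X=X_e$.

Over $R$, the map $\pi^e$ kills $\operatorname{im}(1-\theta_e)$, so it sends $\operatorname{im}\theta_e$ onto $\Delta_{u+e}$. The kernel of this surjection is the intersection of the lattice $E^e\Delta_u$ with $\operatorname{im}\theta_e^-$. The images of the maps $\iota$ are pure by Lemma 1. So the kernel lies in $E^{e-1}\iota\Delta_-$, and it equals $\iota^e\Delta_{u-e}$ if $u$ is not a first wall. Take $X'$ to be its image in $E^eL_u$. ∎

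By Lemma 1, the space $\operatorname{Hom}(E^e\Delta_u,L_{u+e})$ is spanned by $\pi^e$. So $M_e\ne0$ if and only if $\operatorname{Hom}(E^eL_u,L_{u+e})\ne0$. Call $u$ *good* in that case.

If $u$ is good, this space is spanned by the map $\varpi$ induced by $\pi^e$. It is the mate of an isometry $\iota^e:L_u\to E^eL_{u+e}$. Put $\kappa_u=\varpi\varpi^*\in\mathbb C$. Since $\eta^*=\varepsilon$, taking mates gives
$$\operatorname{Tr}\big(\iota^e(\iota^e)^*\big)=\varpi\varpi^*=\kappa_u,\qquad\operatorname{Tr}(\varpi^*\varpi)=(\iota^e)^*\iota^e=1.\tag{7}$$

**Lemma 10.** *Every wall $u$ is good, and $|\kappa_u|<1$. If $u$ is a first wall and $\kappa_u\ne0$, then $X\cong L_{u+e}$.*

*Proof.* Let $u$ be a first wall. Any submodule $W\subset E^{e-1}I$ on which the form is nondegenerate is zero. Indeed, $W$ meets $E^{e-1}I_0$ trivially, so it embeds in $E^{e-1}L_-$. It is therefore a sum of modules $L_y$ with $y\in\Gamma_0$. But for such $y$ we have $\operatorname{Hom}(L_y,E^eL_u)=\operatorname{Hom}(E^eL_y,L_u)=0$.

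By Lemma 9(1), $X\ne0$, and so $X\ne X'$. By Lemma 9(2), $u$ is good and $\varpi$ factors as $E^eL_u\to X\to X/X'\to L_{u+e}$.

Suppose $\kappa_u\ne0$. The simple submodule $\varpi^*L_{u+e}\subset X$ maps onto the head of $X/X'$, so $X/X'$ is simple. Then $X'$ is the orthogonal complement of $\varpi^*L_{u+e}$ in $X$. It is nondegenerate, hence zero. So $X\cong L_{u+e}$, with projection $\varpi^*\varpi/\kappa_u$, and (7) gives $\kappa_u=\pm\frac12$.

Now let $u$ be a higher wall, and assume the lemma for $u-e$. By Lemma 9(3) and (7), $X'\cong L_{u-e}$ is nondegenerate and its projection has trace $\kappa_{u-e}$. The projection onto its orthogonal complement in $X$ has trace $T_e(\delta)-\kappa_{u-e}\ne0$. This complement is a nonzero self-dual quotient of $\Delta_{u+e}$, so it is $L_{u+e}$. Thus $u$ is good, and (7) gives $1/\kappa_u=T_e(\delta)-\kappa_{u-e}$. Hence $|\kappa_u|<1$. ∎

### 5.3. The module $M_1$

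We claim that $\tau^\dagger(EN_j)\subset N_{j-1}$ for all $j\ge1$. Since $N_1$ is a proper submodule, $EN_1$ vanishes at $|u|$. Its image in $\Delta_0$ is therefore proper, which proves the claim for $j=1$. If the claim holds for $j$, then (4) gives $\tau(N_{j+1})\subset EN_j$, and taking mates gives it for $j+1$.

Since $\tau^\dagger\iota=d_{u+j}(\delta)$, the map $M_{j-1}\to EM_j$ in (5) is thus injective for $1\le j<e$.

Define
$$V_j=\begin{cases}L_j&\text{if } e\mid j,\\ L_j\oplus L_{2ae-j}&\text{if }(a-1)e<j<ae.\end{cases}$$
By (a), $EV_j\cong V_{j-1}\oplus V_{j+1}$ whenever $e\nmid j$.

We have $V_0=M_0$, and $V_e\le M_e$ by Lemma 10. So Lemma 8 on $[0,e]$ gives $V_1\le M_1$. By (6),
$$L_-\oplus L_1^{\oplus2}\oplus L_{2e-1}\le EL_0.$$
This holds at every wall. At the wall $u+ae$ with $a\geq1$, it says that $V_{ae-1}\oplus V_{ae+1}\le EV_{ae}$. Lemma 8 therefore applies in the opposite direction on $[0,\infty)$, and gives $M_j\le V_j$ for all $j$.

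It follows that $\ker(M_1\to L_1)$ and $L_{2e-1}$ have isomorphic $\mathfrak S_r$-modules at every $n\geq r$. Their first nonzero spaces show that $L_{2e-1}$ is a composition factor of the kernel. By dimensions it is the whole kernel. Now (6) gives the formula in (b) with $c_u\in\{1,2\}$.

We also get $M_e=L_e$, and so $EL_e\le V_{e-1}\oplus V_{e+1}$ by (5). Hence $c_{u+e}=1$. This settles every wall that is not a first wall.

### 5.4. First walls

Let $u$ be a first wall. Using (a) and the formula just proved, induction gives
$$T_j(E)[L_0]=U_{j-1}(E)[L_-]+2[L_j]+c_u[L_{2e-j}]\qquad(1\le j<e).$$
One more step gives
$$[X]=c_u[L_e]+\beta,\qquad\text{where }\beta=U_{e-1}(E)[L_-]\text{ is supported on }\Gamma_0.$$

If $\beta=0$, then $X\cong L_e^{\oplus c_u}$, because $L_e$ has no self-extensions. Since $\dim\operatorname{Hom}(E^eL_0,L_e)=1$, we get $c_u=1$.

Conversely, if $c_u=1$, then $X\cap\ker\varpi$ has no composition factor $L_e$, so $\varpi\varpi^*\ne0$. Lemma 10 then gives $\beta=0$. Thus $c_u=1$ if and only if $\beta=0$.

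If $l=-1$ or $(l,\delta)=(0,1)$, then $\Gamma_0$ is a path with $e-1$ vertices. Its characteristic polynomial is $U_{e-1}$, so $\beta=0$.

It remains to show that $\beta=0$ forces one of these cases. If $\beta=0$, the vectors $E^j[L_-]$ span a finite-dimensional space, so the connected graph $\Gamma_0$ is finite. Pairing $\beta$ with the Perron–Frobenius eigenvector shows that the spectral radius of $\Gamma_0$ is a root of $U_{e-1}$, hence less than $2$. So $\Gamma_0$ contains no cycle and no affine diagram $\widetilde E_7$.

Suppose $r\ge3$. Since $e<\infty$ and $\delta\neq0$, the polynomial $d_{(2,1)}=\alpha(\alpha^2-4)/3$ does not vanish at $\delta$. So $\Gamma_0$ contains the cycle $(1),(2),(2,1),(1^2)$, a contradiction.

Suppose $r=2$. The absence of $\widetilde E_7$ forces a wall of level at most $4$. At levels $2,3,4$ the polynomials $2d_x$ are
$$\begin{aligned}\lambda=(2):&\quad(\alpha-1)(\alpha+2),\quad\alpha(\alpha^2+\alpha-4),\quad\alpha^4+\alpha^3-5\alpha^2-\alpha+2;\\ \lambda=(1^2):&\quad\alpha(\alpha-1),\quad\alpha(\alpha+1)(\alpha-2),\quad\alpha(\alpha^3-\alpha^2-3\alpha+1).\end{aligned}$$
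The three nonlinear factors are irreducible over $\mathbb Q$, and each has a root outside $[-2,2]$. All conjugates of $\delta$ lie in $(-2,2)$, so $\delta=\pm1$. At $\delta=-1$ the weights on the $(2)$-arm repeat the pattern $-1,2,-1$, so $\Gamma_0$ is infinite. Hence $\delta=1$. This completes the proof of Proposition 7. ∎

## 6. Proof of Theorem A

For a finitely generated projective $P$, let $\operatorname{ch}P$ be the row vector $(\dim\operatorname{Hom}(P,\Delta_y))_y$. Then $\operatorname{ch}P_x$ is row $x$ of $D$. By adjunction and Lemma 1, $\operatorname{ch}EP=(\operatorname{ch}P)A$.

Let $x\in\Gamma_0$ or let $x$ be a first wall. Then $\Delta_x$ is projective over $R$ by Lemma 5. So $P_x=\Delta_x$, and the dimension of $\operatorname{Hom}(P_x,\Delta_y)$ can be computed over $K$. Thus row $x$ of $D$ is the unit vector at $x$.

Let $w$ be a first wall and write $P_j=P_{w+j}$. The multiplicity of $P_y$ in $EP_x$ is $\dim\operatorname{Hom}(EP_x,L_y)=[EL_y:L_x]$. So Proposition 7 gives
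$$EP_j\cong\begin{cases}P_{j+1}&\text{if } w+j\text{ is a wall},\\ P_{j+1}\oplus P_{j-1}^{\oplus2}&\text{if } j\geq1\text{ and } w+j-1\text{ is a wall},\\ P_{j+1}\oplus P_{j-1}\oplus P_u^{\oplus c_u}&\text{if } w+j=u+2e-1\text{ for a wall }u,\\ P_{j+1}\oplus P_{j-1}&\text{otherwise.}\end{cases}$$

The polynomials $\Phi_j$ satisfy the same recursion. This follows from
$$T_1T_1=T_2+2T_0,\qquad T_1T_j=T_{j+1}+T_{j-1}\ \ (j\ge2),\qquad T_1U_a=U_{a+1}+U_{a-1},$$
together with $T_{ae}=T_a(T_e)$. Hence $\operatorname{ch}P_j=(\operatorname{ch}P_0)\,\Phi_j(A)$. ∎

## 7. Proof of Theorem B

Let $e=\infty$. A bar denotes reduction modulo $t$.

**Lemma 11.** *Over $R$, every $\Delta_x$ has projective dimension at most one. Let $X\to Y$ be a surjection of $R$-free modules with $\operatorname{Hom}(\Delta_x,Y)=0$. Then every map $\bar\Delta_x\to\bar Y$ lifts to $\bar X$.*

*Proof.* Consider two properties of a module: it has projective dimension at most one, and multiplication by $t$ on it factors through a projective. Both are preserved by $E$ and by passing to summands.

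By Lemma 5 they hold for $\Delta_x$ when $x\in\Gamma_0$ or $x$ is a wall. They hold for $\Delta_{w+1}$, where $w$ is a wall, because Lemma 1 at $w$ is a projective resolution and $\pi\tau=d_w$ is $t$ times a unit. By Lemma 3 they then hold for all $\Delta_{w+j}$.

So $t\operatorname{Ext}^1(\Delta_x,-)=0$ and $\operatorname{Ext}^2(\Delta_x,-)=0$. The long exact sequences give
$$\operatorname{Hom}(\Delta_x,\bar X)\twoheadrightarrow\operatorname{Ext}^1(\Delta_x,X)\twoheadrightarrow\operatorname{Ext}^1(\Delta_x,Y)\cong\operatorname{Hom}(\Delta_x,\bar Y),$$
and the composite is the natural map. ∎

**Proof of (1).** We return to $\mathbb C$ and show that every map $P_x\to\Delta_y$ factors through $\Delta_x$. This is trivial when $\Delta_x$ is projective. Let $w$ be a wall and put $h_j(y)=\dim\operatorname{Hom}(\Delta_{w+j},\Delta_y)$. By Theorem A, $h_j(y)\le T_j(A)_{wy}$, and we need equality.

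Equality holds for $j=0$. For $j=1$, the kernel of $P_{w+1}=E\Delta_w\to\Delta_{w+1}$ is $\bigoplus_{z\nearrow w}\Delta_z$. A map $P_{w+1}\to\Delta_y$ that is nonzero on $\Delta_z=P_z$ must have $y=z$ and be surjective. This is impossible, since $P_{w+1}$ has head $L_{w+1}$. So equality holds for $j=1$.

For $j\ge1$, Lemma 3 and adjunction give
$$h_{j+1}(y)+h_{j-1}(y)=\dim\operatorname{Hom}(\Delta_{w+j},E\Delta_y).$$
The right side equals $\sum_{z\sim y}h_j(z)$ unless $(j,y)=(1,w)$. This follows from Lemma 3 if $y$ is not a wall, and from Lemma 11 applied to $E\Delta_y\to\Delta_{y+1}$ if it is. In the excluded case the right side is at least this sum minus $1$, because $h_1(w+1)=1$.

Hence $h_2\ge h_1A-2h_0$, which forces equality for $j=2$. For $j\ge2$ we have $h_{j+1}=h_jA-h_{j-1}$, which gives equality for all $j$.

From now on we evaluate at $n$ and work with $J_n$-modules.

**Proof of (2).** By Lemma 11, the kernel $\Omega_x$ of $P_x\to\Delta_x$ is projective. Write $\Omega_x=\bigoplus_{|y|<|x|}P_y^{\oplus m_{xy}}$. BGG reciprocity gives $D=1+mD$. So this non-negative matrix $m$ is $1-D^{-1}$.

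Let $k_{xy}$ be the multiplicity of $L_x$ in the head of $\operatorname{rad}\Delta_y$. It is zero unless $|x|>|y|$. In that case $\operatorname{Hom}(\operatorname{rad}\Delta_x,L_y)=0$, so
$$k_{xy}\le\dim\operatorname{Ext}^1(L_y,L_x)=\dim\operatorname{Ext}^1(L_x,L_y)\le\dim\operatorname{Ext}^1(\Delta_x,L_y)=m_{xy}.$$
By (1), the projective cover of $\operatorname{rad}\Delta_y$ factors through a surjection $\bigoplus_x\Delta_x^{\oplus k_{xy}}\to\operatorname{rad}\Delta_y$. Counting composition factors gives, entrywise,
$$D-1\le Dk\le Dm=D-1.$$
So $k=m$, and the surjection is an isomorphism.

**Proof of (3).** For each arrow $a:x\to y$ of $Q$, let $a^*:P_y\to P_x$ be the inclusion of the corresponding summand of $\Omega_x$.

The corresponding inclusion $\Delta_x\to\operatorname{rad}\Delta_y$ lifts to $P_y$. To see this, apply Lemma 11 to a surjection $J(|y|,-)\to\Delta_y$ over $R$, whose reduction factors through $P_y$. Let $a$ denote the composite $P_x\to\Delta_x\to P_y$. It kills $\Omega_x$, so $a\circ b^*=0$ for every arrow $b$ with source $x$.

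These maps generate $\operatorname{End}(\bigoplus_xP_x)$. Indeed, by (1) and repeated use of (2), the images of the paths of $Q$ from $x$ to $y$ span $\operatorname{Hom}(P_x,\Delta_y)$. The kernel of $\operatorname{Hom}(P_x,P_y)\to\operatorname{Hom}(P_x,\Delta_y)$ is the sum of the spaces $b^*\circ\operatorname{Hom}(P_x,P_z)$ over arrows $b:y\to z$. So induction on $|y|$ applies.

The paths that survive the relations consist of unstarred arrows followed by starred ones. Since $D=\sum_{i\geq0}m^i$, the number of such paths from $x$ to $y$ is $\sum_zD_{xz}D_{yz}=\dim\operatorname{Hom}(P_x,P_y)$. So there are no further relations. ∎

## 8. An example

Take $l=0$ and $\delta=-2$. Then $e=\infty$, and the only wall is $w=(2,(2))$.

Put $s=z+z^{-1}$. As power series in $z$, we have $\sum_jT_j(A)z^j=(z^{-1}-z)(s-A)^{-1}$. The resolvent of a half-line at its endpoint is $z$, so the continued fraction for the resolvent of a tree gives
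$$(s-A)^{-1}_{w,\,w+i}=\frac{z^i}{s-z-(s-s^{-1}-z)^{-1}}=\frac{z^i}{z^{-1}-z-z^3}.$$
By Theorem A, for every $i\ge0$,
$$\sum_jD_{w+i+j,\,w+i}\,z^j=1+\frac{z^4}{1-z^2-z^4},\qquad\qquad\sum_jm_{w+i+j,\,w+i}\,z^j=\frac{z^4}{1-z^2}.$$

Thus $[\Delta_{(2,(2))}:L_{(2k+4,(2))}]$ is the $k$-th Fibonacci number. Allowing a single transposition already makes the decomposition numbers grow exponentially, although they are at most $1$ at both ends of the interpolation.

The Ext quiver here contains the triangle $w,\ w+4,\ w+8$, so it is not bipartite. Hence, for even $n\ge10$, these algebras have no Kazhdan–Lusztig theory in the sense of [CPS].
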